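# A short proof of the Birman–Schwinger principle for the Einstein–Vlasov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Günther, Rein and Straub characterized the linear stability of static, spherically symmetric solutions of the Einstein–Vlasov system by an integral kernel $K(r,s)$. We give a short, self-contained proof of their theorem, with the same kernel and under weaker hypotheses. One integration by parts writes the Antonov form as $\|\mathcal Bf\|^2-\|A\mathcal Bf\|^2$, where $A$ is Hilbert–Schmidt and $AA^*$ has kernel $K$. The same computation gives the Poincaré inequality that is needed. We use no action-angle variables and compute no inverse of $\mathcal B$. We also give a short proof of their application, the existence and linear stability of small shells around a Schwarzschild black hole.

## 1. Setting and results

### Steady states

We use the setting of [GRS]. Consider a static, asymptotically flat solution, with or without a central black hole, with metric
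$$-e^{2\mu(r)}dt^2+e^{2\lambda(r)}dr^2+r^2d\omega^2 .$$
The phase-space coordinates are the radius $r$, the radial momentum $w$ and the squared angular momentum $L>0$. Put
$$\varepsilon=\sqrt{1+w^2+L/r^2},\qquad E=e^\mu\varepsilon,\qquad dv=\pi r^{-2}\,dw\,dL,$$
$$\rho_f=\int\varepsilon f\,dv,\qquad p_f=\int\frac{w^2}{\varepsilon}f\,dv,\qquad j_f=\int wf\,dv .$$
Particles follow the flow $\Gamma_t$ of the vector field $X=e^{-\lambda}(\partial_wE\,\partial_r-\partial_rE\,\partial_w)$. Thus
$$Xr=e^{2\mu-\lambda}\frac wE,\qquad Xw=e^{\mu-\lambda}\Big(\frac{L}{r^3\varepsilon}-\mu'\varepsilon\Big),\qquad XE=XL=0. \tag{1}$$

The steady state has the form $f_0=\varphi(E,L)$ on $\Omega=\{f_0>0\}$. Let $J=(R_-,R_+)$, where $R_-=\inf_\Omega r\ge0$ and $R_+=\sup_\Omega r$. Functions on $\Omega$ are extended by zero. We use the following hypotheses.

**(A1)** $\Omega$ is nonempty, open and symmetric under $w\mapsto-w$, and $r,\varepsilon$ are bounded on it. The flow exists for all times and preserves $\Omega$. On $J$ we have $\mu\in C^2$, $\lambda\in C^1$ and $\mu'\ge0$, and $\mu,\lambda,\mu',\lambda'$ are bounded.

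**(A2)** $\psi:=-\partial_E\varphi(E,L)$ is continuous and positive on $\Omega$, and $\sup_r\int\psi\,dv<\infty$.

**(T)** There is $\tau<\infty$ such that every trajectory starting in $\Omega$ has $w=0$ at some time in $[0,\tau]$.

These hold for all steady states admitted in [GRS, §4.1]. Condition (A1) lists basic properties of those states, and (A2) is their (S3) and (S4). Their (S1) and (S2) require a single-well effective potential and radial periods bounded above and away from zero. This implies (T), because $w=0$ where $r$ is maximal on a periodic or stationary orbit.

### The Antonov operator

Let $H$ be the real $L^2$ space on $\Omega$ with inner product
$$\langle f,g\rangle=4\pi\int_J r^2e^{\lambda}\int\frac{fg}{\psi}\,dv\,dr .$$
We write $\|\cdot\|$ for its norm and $\|\cdot\|_2$ for unweighted $L^2$ norms. Let $H_+$ and $H_-$ be the subspaces of functions even and odd in $w$.

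The transport operator $\mathcal T=-X$ is defined weakly: $\mathcal Tf=h\in H$ means $\langle f,X\xi\rangle=\langle h,\xi\rangle$ for all $\xi\in C_c^1(\Omega)$. Let $D$ be its domain and $D_\pm=D\cap H_\pm$. Set
$$\mathcal B=\mathcal T+\mathcal S,\qquad \mathcal Sf=-4\pi r\psi e^{2\mu+\lambda}\Big(wp_f-\frac{w^2}{\varepsilon}j_f\Big),\qquad \mathcal Rf=4\pi\psi e^{3\mu}(2r\mu'+1)\,wj_f .$$
The odd part of a linear perturbation solves $\partial_t^2f+\mathcal Lf=0$, where
$$\mathcal L=-\mathcal B^2-\mathcal R\qquad\text{on } D(\mathcal T^2)\cap H_- .$$

As in [GRS], the steady state is *linearly stable* if $\inf\operatorname{spec}\mathcal L>0$. The *number $N$ of growing modes* is the number of negative eigenvalues of $\mathcal L$, counted with multiplicity. A *zero-frequency mode* is a nonzero element of $\ker\mathcal L$.

### The kernel

Define the Lipschitz function $\sigma$ on $J$ by
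$$\sigma'=4\pi re^{2\lambda+\mu}\int w^2\psi\,dv,\qquad \sigma(R_+)=0. \tag{2}$$
For $r\in J$ let
$$a(r)=e^{\sigma+(\lambda-\mu)/2}\,\frac{\sqrt{2r\mu'+1}}{r},\qquad k_r=\psi Ee^{-\sigma}\mathbf 1_{[R_-,r]}\in H_+,$$
where the indicator is a function of the radial variable. Let $\Pi$ be the orthogonal projection onto $\ker\mathcal B$, and define
$$K(r,s)=a(r)a(s)\,\big\langle(1-\Pi)k_r,k_s\big\rangle \tag{3}$$
on $J^2$, with $K=0$ elsewhere.

If $\varphi$ has no jump in $E$, then $\sigma=\lambda+\mu$. Indeed, integration by parts gives
$$e^\mu\int w^2\psi\,dv=-\int w\varepsilon\,\partial_wf_0\,dv=\rho_{f_0}+p_{f_0},$$
while the field equations give $\lambda'+\mu'=4\pi re^{2\lambda}(\rho_{f_0}+p_{f_0})$ and $(\lambda+\mu)(R_+)=0$. The relation $\sigma'=\lambda'+\mu'$ is equation (5.1) of [GRS] and is used throughout that paper. With it, (3) is exactly their kernel. Definition (2) merely frees the proof from this relation.

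**Theorem 1.** *Assume* (A1), (A2) *and* (T). *Then $K\in L^2([0,\infty)^2)$ has compact support and is the kernel of a nonzero, nonnegative operator $\mathcal M$. Put*
$$\kappa=\sup_{\|G\|_2=1}\iint K(r,s)G(r)G(s)\,dr\,ds .$$

**(a)** *The steady state is linearly stable if and only if $\kappa<1$. If $\kappa=1$, there is a zero-frequency mode and no growing mode.*

**(b)** *$N$ equals the number of eigenvalues of $\mathcal M$ greater than $1$, counted with multiplicity, and $N<\|K\|_2^2$.*

**(c)** *The steady state is linearly stable if $\|K\|_2<1$.*

*Hypothesis* (T) *is needed only for* (a) *and* (c).

This contains the main theorem [GRS, Theorem 1.1]. The application to shells [GRS, Theorems 1.2 and 7.1] is Theorem 2 in Section 5.

### Previous work and what is new

The proof in [GRS] has five stages.

1. Introduce action-angle variables, and determine the kernel and range of $\mathcal B$.
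2. Construct a right inverse of $\mathcal B$, and from it $\mathcal B^{-1}$ and $\mathcal B^{-2}$.
3. Control the essential spectrum of $\mathcal L$ by relative compactness.
4. Follow the eigenvalues of $-\mathcal B^2-\gamma^{-1}\mathcal R$ as $\gamma$ varies.
5. Reduce $-\sqrt{\mathcal R}\,\mathcal B^{-2}\sqrt{\mathcal R}$ to one dimension, following Mathur, and compute its kernel.

The review [R2, §7.3] takes the same route; see also the thesis [W]. I know of no other proof.

The proof below needs none of these stages. It rests on two observations: $K$ is the Gram kernel of a factorization of the quadratic form of $\mathcal L$, and on odd functions the nonlocal term $\mathcal Sf$ is directly controlled by $\mathcal Bf$. As a result, (b) needs no hypothesis on wells or periods, and (a) and (c) need only (T). For the shells, a rotating-angle argument replaces the single-well analysis and the estimates of period integrals.

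Some ingredients are known, and we reprove what we use. Identity (8) below is the linearized Einstein equation for $\partial_t\lambda$; see [HR, §5] and [GRS, Lemma 5.4]. Counting growing modes by restricting an energy form to the closure of a range is an idea of Lin and Zeng [LZ] and Hadžić, Lin and Rein [HLR]. The latter express $N$, for isotropic states without a black hole, as the finite Morse index of a Schrödinger-type operator. Skew-adjointness of $\mathcal T$ was proved for isotropic states in [RSt].

For Theorem 1 we quote only textbook functional analysis.

## 2. Preliminaries

In Sections 2–4 we assume (A1) and (A2), and $C$ denotes constants depending on the steady state.

For a bounded function $\theta$ on $\Omega$ and $F=F(r)$, (A2) and the Cauchy–Schwarz inequality give
$$\|\psi\theta F\|\le C\|\theta\|_\infty\|rF\|_2,\qquad \Big\|r\int\theta f\,dv\Big\|_2\le C\|\theta\|_\infty\|f\| . \tag{4}$$
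Hence $\mathcal S$ and $\mathcal R$ are bounded. The formulas
$$\langle\mathcal Sf,g\rangle=16\pi^2\int_Jr^3e^{2\mu+2\lambda}(j_fp_g-p_fj_g)\,dr,$$
$$\langle\mathcal Rf,g\rangle=16\pi^2\int_Jr^2e^{3\mu+\lambda}(2r\mu'+1)\,j_fj_g\,dr \tag{5}$$
show that $\mathcal S$ is skew-symmetric and $\mathcal R$ is symmetric. Both $\mathcal T$ and $\mathcal S$ anticommute with the reflection $w\mapsto-w$, and $\mathcal R$ maps into $H_-$.

The field $e^\lambda X$ is divergence free and $\psi$ is constant along the flow. So $f\mapsto f\circ\Gamma_{-t}$ is a strongly continuous unitary group on $H$. It preserves the dense subspace $C_c^1(\Omega)$ and is strongly differentiable there, with derivative $-X$ at $t=0$. Any such subspace is a core for the generator [RS, Theorem VIII.10]. By definition $\mathcal T=(X|_{C_c^1})^*$, so $\mathcal T$ is that generator. Therefore **$\mathcal T$ and $\mathcal B$ are skew-adjoint on $D$, and $C_c^1(\Omega)$ is a core.**

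Finally, integration by parts against test functions gives
$$\mathcal T(\psi u)=-\psi Xu\qquad\text{if } u\in W^{1,1}_{\rm loc}(\Omega)\text{ and }\psi u,\ \psi Xu\in H . \tag{6}$$
No derivative of $\psi$ occurs, because $\psi$ cancels against the weight.

## 3. The factorization

For $g\in H$ define the mass function
$$m_g(r)=\langle g,k_r\rangle=4\pi\int_{R_-}^rs^2e^{\lambda+\mu-\sigma}\rho_g\,ds .$$
By (4),
$$\|k_r\|\le Cr^{3/2},\qquad |m_g(r)|\le Cr^{3/2}\|g\|,\qquad m_g'\in L^2(J). \tag{7}$$

**Lemma 1.** *For $f\in D$,*
$$m_{\mathcal Bf}=-4\pi r^2e^{2\mu-\sigma}j_f\qquad\text{a.e. on }J. \tag{8}$$

*Proof.* For $\chi\in H^1(J)$ let $h_\chi=\psi Ee^{-\sigma}\chi(r)$. By (1), (4) and (6), $h_\chi\in D_+$ and
$$\mathcal Th_\chi=-\psi we^{2\mu-\lambda-\sigma}(\chi'-\sigma'\chi).$$
We have $j_{h_\chi}=0$, and (2) gives $4\pi r\,p_{h_\chi}=e^{-2\lambda-\sigma}\sigma'\chi$. So $\mathcal Sh_\chi=-\psi we^{2\mu-\lambda-\sigma}\sigma'\chi$, and
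$$\mathcal Bh_\chi=-\psi we^{2\mu-\lambda-\sigma}\chi' . \tag{9}$$
Take $\chi(r)=\int_r^{R_+}\eta\,ds$ with arbitrary $\eta\in L^2(J)$. By Fubini's theorem and skew-symmetry,
$$\int_Jm_{\mathcal Bf}\,\eta\,dr=\langle\mathcal Bf,h_\chi\rangle=-\langle f,\mathcal Bh_\chi\rangle=-4\pi\int_Jr^2e^{2\mu-\sigma}j_f\,\eta\,dr .\qquad\square$$

For odd $f$ we have $p_f=0$. So (8) expresses $\mathcal Sf$ through $\mathcal Bf$:
$$\mathcal Sf=-\psi\,e^{\lambda+\mu+\sigma}\,\frac{w^2}{rE}\,m_{\mathcal Bf},\qquad f\in D_- . \tag{10}$$

Let $Y$ be the closure of $\mathcal BD_-$ in $H_+$, and define
$$A:Y\to L^2(J),\qquad Ag=a\,m_g .$$

**Lemma 2.** *The operator $A$ is nonzero and Hilbert–Schmidt, and $AA^*$ has kernel $K$. The operator $\mathcal L$ is self-adjoint and bounded below. Its form domain is $D_-$, and its quadratic form is*
$$q(f)=\|\mathcal Bf\|^2-\|A\mathcal Bf\|_2^2 . \tag{11}$$

*Proof. The kernel.* Let $P$ be the orthogonal projection onto $Y$. Then $(Ag)(r)=\langle g,a(r)Pk_r\rangle$. Since $a\le C/r$, Parseval's identity and (7) give
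$$\|A\|_{HS}^2=\int_Ja^2\|Pk_r\|^2\,dr\le\int_Ja^2\|k_r\|^2\,dr<\infty . \tag{12}$$
The adjoint is $A^*G=\int_JG(s)a(s)Pk_s\,ds$. So $AA^*$ has kernel $a(r)a(s)\langle Pk_r,k_s\rangle$.

By skew-adjointness, $(\ker\mathcal B)^\perp=\overline{\mathcal BD}=Y\oplus\overline{\mathcal BD_+}$. The last summand consists of odd functions, and $k_r$ is even. Hence $Pk_r=(1-\Pi)k_r$, and the kernel is $K$.

*The domain.* Let $f\in D_-$ and $m=m_{\mathcal Bf}$, and write (10) as $\mathcal Sf=\psi u$. By (1), $|Xr|\le C$ and $|Xw|\le C/r$. Therefore
$$|Xu|\le C\big(|m|/r^2+|m'|/r\big).$$
By (4) and (7), $\psi Xu\in H$, so $\mathcal Sf\in D$ by (6). Thus $\mathcal Tf\in D$ if and only if $\mathcal Bf\in D$. In other words, $D(\mathcal T^2)\cap H_-=D(\mathcal B^2)\cap H_-$.

*The form.* The operator $-\mathcal B^2=\mathcal B^*\mathcal B$ is self-adjoint, has the form $\|\mathcal Bf\|^2$ on $D$, and commutes with the reflection. So $\mathcal L$ is self-adjoint and bounded below, with the form $\|\mathcal Bf\|^2-\langle\mathcal Rf,f\rangle$ on $D_-$. Inserting (8) into (5) gives
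$$\langle\mathcal Rf,f\rangle=\int_Ja^2m_{\mathcal Bf}^2\,dr=\|A\mathcal Bf\|_2^2 .$$
This proves (11). The left side is positive at $\psi w\in H_-$, and hence, by density, at some $f\in D_-$. So $A\ne0$. $\square$

The next lemma is the only place where (T) is used.

**Lemma 3.** *If* (T) *holds, then $\|f\|\le C\|\mathcal Bf\|$ for $f\in D_-$. In particular, $\mathcal BD_-=Y$.*

*Proof.* An odd $f\in C_c^1(\Omega)$ vanishes on $\{w=0\}$. So (T) gives
$$|f(z)|\le\int_0^\tau|Xf|(\Gamma_tz)\,dt,\qquad z\in\Omega .$$
The flow preserves the norm, so $\|f\|\le\tau\|\mathcal Tf\|$ by Minkowski's inequality. This extends to $D_-$ by taking odd parts of approximations from the core.

By (10), (4) and (7), $\|\mathcal Sf\|\le C\|m_{\mathcal Bf}\|_2\le C\|\mathcal Bf\|$. Hence
$$\|f\|\le\tau\|\mathcal Bf-\mathcal Sf\|\le C\|\mathcal Bf\| .$$
Since $\mathcal B$ is closed, it follows that $\mathcal BD_-$ is closed. $\square$

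## 4. Proof of Theorem 1

By Lemma 2, $\mathcal M=AA^*$ is nonzero, nonnegative and Hilbert–Schmidt. Its nonzero eigenvalues $\kappa_1\ge\kappa_2\ge\dots$ are those of $A^*A$, with the same multiplicities. Moreover,
$$\kappa=\kappa_1=\|A\|^2>0,\qquad \|K\|_2^2=\sum_i\kappa_i^2 .$$

**(b)** The *index* of a quadratic form is the supremum of the dimensions of finite-dimensional subspaces on which it is negative definite. By (11), $q(f)=Q(\mathcal Bf)$, where $Q(g)=\|g\|^2-\|Ag\|_2^2$ is a bounded form on $Y$.

The forms $q$ and $Q$ have the same index. If $q$ is negative definite on $V$, then $\mathcal B$ is injective on $V$ and $Q$ is negative definite on $\mathcal BV$. Conversely, a negative definite matrix $(Q(g_i,g_j))$ remains negative definite when the $g_i$ are replaced by sufficiently close elements $\mathcal Bf_i$ of the dense subspace $\mathcal BD_-$.

By the spectral theorem, the index of $Q$ is the finite number $\#\{i:\kappa_i>1\}$. The index of $q$ is the rank of the spectral projection of $\mathcal L$ for $(-\infty,0)$. That projection therefore has finite rank, so its range is spanned by eigenfunctions. Hence
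$$N=\#\{i:\kappa_i>1\}<\sum_i\kappa_i^2=\|K\|_2^2 .$$
The inequality is strict also when $N=0$, since $\kappa_1>0$.

**(a)** By (11),
$$q(f)\ge(1-\kappa)\|\mathcal Bf\|^2,\qquad f\in D_- .$$
By Lemma 3 there is $f_*\in D_-$ such that $\mathcal Bf_*$ is a unit eigenvector of $A^*A$ with eigenvalue $\kappa$. Then $f_*\ne0$ and $q(f_*)=1-\kappa$.

- If $\kappa<1$, Lemma 3 gives $q(f)\ge(1-\kappa)C^{-2}\|f\|^2$. The steady state is linearly stable.
- If $\kappa\ge1$, then $q(f_*)\le0$. The steady state is not linearly stable.
- If $\kappa=1$, then $\mathcal L\ge0$, so there is no growing mode. Also $\|\mathcal L^{1/2}f_*\|^2=q(f_*)=0$, so $f_*\in\ker\mathcal L$.

**(c)** This follows from (a), since $\kappa\le\|K\|_2$. $\blacksquare$

**Remark.** The proof does not need a description of $\ker\mathcal B$, but (9) also yields the one in [GRS, Lemma 5.5]. For $g\in D_+$ put
$$\chi_g(r)=4\pi\int_r^{R_+}se^{2\lambda+\sigma}p_g\,ds .$$
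Then (9) gives $\mathcal Bh_{\chi_g}=-\mathcal Sg$, so $\mathcal B(g+h_{\chi_g})=\mathcal Tg$.

Every $f\in D_+$ has the form $g+h_{\chi_g}$. To see this, take $\chi=4\pi e^\sigma\int_r^{R_+}se^{2\lambda}p_f\,ds$ and $g=f-h_\chi$. Then $\chi_g'=-4\pi re^{2\lambda+\sigma}p_f+\sigma'\chi=\chi'$, so $\chi_g=\chi$.

Under (T), the kernels of $\mathcal T$ and $\mathcal B$ lie in $H_+$, by the proof of Lemma 3. Hence $\ker\mathcal B=\{g+h_{\chi_g}:g\in\ker\mathcal T\}$, where $\ker\mathcal T$ consists of the flow-invariant elements of $H$.

## 5. Small shells around a black hole

Fix $M>0$ and let $e^{2\mu^0}=e^{-2\lambda^0}=1-2M/r$. For $L>12M^2$, the squared effective potential $V_L^0=(1-2M/r)(1+L/r^2)$ satisfies
$$(V_L^0)'=\frac{2M}{r^4}(r-s_L)(r-r_L),\qquad s_L,\ r_L=\frac{6M}{1\pm\sqrt{1-12M^2/L}} . \tag{13}$$
Here $3M<s_L<r_L$, and $s_L$ decreases with $L$.

As in [GRS], fix $L_0>12M^2$, $l>-\frac12$ and $E_*>0$ with
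$$V^0_{L_0}(r_{L_0})<E_*^2<\min\{1,V^0_{L_0}(s_{L_0})\} .$$
Then $\{r>s_{L_0}:V^0_{L_0}(r)<E_*^2\}$ is an interval $(r_1,r_2)$ with $s_{L_0}<r_1<r_2<\infty$.

Let $\Phi\in C^1(\mathbb R)$ vanish on $(-\infty,0]$ and satisfy $\Phi'>0$ on $(0,1)$. This is the monotonicity condition (S3) of [GRS]. Strict monotonicity is used only at the arguments of $\Phi$ that occur in the shell.

**Theorem 2.** *For every $\delta>0$ there is a static solution with a black hole of mass $M$ and a nonzero, compactly supported distribution*
$$f^\delta=\delta\,\Phi(1-E/E^\delta)\,(L-L_0)_+^l\,\mathbf 1_{\{r>r_1\}},\qquad 0<E^\delta<1 .$$
*As $\delta\to0$, we have $f^\delta\to0$ pointwise and $(\mu^\delta,\lambda^\delta)\to(\mu^0,\lambda^0)$ uniformly on $(2M,\infty)$. For all sufficiently small $\delta$, the solution is linearly stable.*

*Proof.* **Step 1: existence.** We use the usual reduction to an ODE [R1, GRS], with unknowns $u=\mu-\ln E^\delta$ and $m=\frac r2(1-e^{-2\lambda})$. Put
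$$(\hat\rho,\hat p)(r,u)=\int\Big(\varepsilon,\frac{w^2}\varepsilon\Big)\,\Phi(1-e^u\varepsilon)\,(L-L_0)_+^l\,dv .$$
These functions are nonnegative, and they are $C^1$ by differentiation under the integral. They vanish exactly when $e^{2u}(1+L_0/r^2)\ge1$. The two first-order radial field equations become
$$m'=4\pi\delta r^2\hat\rho(r,u),\qquad u'=\frac{m+4\pi\delta r^3\hat p(r,u)}{r(r-2m)} . \tag{14}$$

Let $u^0=\mu^0-\ln E_*$. Set $(m,u)=(M,u^0)$ on $(2M,r_1]$, and continue by the maximal solution of (14) on $[r_1,r_*)$ with $d:=r-2m>0$. Then $m\ge M$, so $u'\ge(u^0)'>0$ and $u\ge u^0$.

Suppose $r_*<\infty$. Since $u\ge u(r_1)$, the sources $\hat\rho,\hat p$ stay bounded, and $d$ is Lipschitz. Maximality then forces $d\to0$ at $r_*$, so $d\le C(r_*-r)$. Hence $u'\ge c/(r_*-r)$ with $c>0$, and $u\to\infty$. But then $\hat\rho=0$ and $d'=1$ near $r_*$, which contradicts $0<d\to0$. So $r_*=\infty$.

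For $r\ge r_2$ we have $e^{2u}(1+L_0/r^2)\ge V^0_{L_0}/E_*^2\ge1$, so the sources vanish. In this region $m$ is constant and
$$u=\tfrac12\ln(1-2m/r)+u_\infty,\qquad u_\infty\ge-\ln E_* .$$
Define $E^\delta=e^{-u_\infty}$, $\mu^\delta=u-u_\infty$ and $e^{-2\lambda^\delta}=1-2m/r$.

The indicator in $f^\delta$ has no effect on $r>s_{L_0}$, because $V^0_{L_0}\ge E_*^2$ on $[s_{L_0},r_1]$. So $f^\delta$ is a function of $(E,L)$ on $r>s_{L_0}$ and vanishes on $r<r_1$. It is therefore constant along characteristics. Of the two remaining field equations, one holds because $j_{f^\delta}=0$. The other follows, as always in spherical symmetry, from the Bianchi identity and the Vlasov equation.

Finally, $f^\delta\not\equiv0$. Otherwise $u=u^0$, whereas $\hat\rho(r,u^0(r))>0$ on $(r_1,r_2)$.

**Step 2: the limit $\delta\to0$.** The right side of (14) is $C^1$ in $(r,m,u,\delta)$. By continuous dependence, $(m,u)\to(M,u^0)$ uniformly on $[r_1,r_2]$. By (14) and its $r$-derivative, the convergence holds in $C^2$. Hence $E^\delta\to E_*$ and $\mu^\delta\to\mu^0$ in $C^2([r_1,r_2])$. The explicit formulas outside this interval give uniform convergence of the metric coefficients on $(2M,\infty)$. Also $f^\delta\to0$ pointwise, since $\Phi$ is bounded on $(-\infty,1]$.

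On $\Omega=\{r>r_1,\ L>L_0,\ e^u\varepsilon<1\}$ we have $r<r_2$ and $\varepsilon<e^{-u^0(r_1)}$. So $w$ is bounded and $L\le L_1$, with bounds independent of $\delta$. Thus (A1) and (A2) hold. For small $\delta$ we have $\int\psi\,dv\le C\delta$, and $a$ and $\sigma$ are uniformly bounded. By (12),
$$\kappa\le\|A\|_{HS}^2\le\int_Ja^2\|k_r\|^2\,dr\le C\delta, \tag{15}$$
with $C$ independent of $\delta$.

**Step 3: condition (T).** On the compact set $(r,L)\in[r_1,r_2]\times[L_0,L_1]$ define
$$V_L=e^{2\mu^\delta}\Big(1+\frac L{r^2}\Big),\qquad \beta=\frac{r-s_L}{r^4}\ge\frac{r_1-s_{L_0}}{r_2^4}>0,\qquad Z=\frac{V_L'}{2\beta} .$$
For $\delta=0$, (13) gives $Z=M(r-r_L)$. By the $C^2$ convergence, $\partial_rZ\ge M/2$ on this set for small $\delta$.

Along a trajectory in $\Omega$, put $y=e^{\mu^\delta}w$ and $b=e^{-\lambda^\delta}/\varepsilon$. The function $b$ is bounded below by a positive constant, and (1) becomes
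$$\dot r=by,\qquad \dot y=-\tfrac12bV_L'=-b\beta Z .$$
As long as $y\neq0$, it follows that
$$\frac d{dt}\arctan\frac Zy=b\,\frac{(\partial_rZ)\,y^2+\beta Z^2}{y^2+Z^2}\ge c>0,$$
with $c$ independent of the trajectory. The range of $\arctan$ has length $\pi$, so $y$ vanishes at some time in $[0,\pi/c]$. This is (T).

By (15) and Theorem 1(a), $f^\delta$ is linearly stable for small $\delta$. $\blacksquare$
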